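# A Short Proof of Global Optimality for the Local Map Search of Flying Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the placement of an unmanned aerial vehicle (UAV) that relays between a base station (BS) and a shadowed user. Chen and Gesbert proved that their shaded-contour-exploration algorithm reaches a globally optimal position in finite time, whatever the shapes of the nested propagation segments. We give a short direct proof, for any number of segments and for both of their classes of cost functions. It selects one point of the search trajectory and compares it with the optimum through three inequalities. We also recover the linear bound on the search length and obtain an error bound for a positive step size.

## I. Introduction

A UAV relay over a city must stay near the BS while keeping out of the shadows that buildings cast around the user. The shadows are irregular and are discovered only in flight. Chen and Gesbert [1] showed that a simple rule nevertheless finds the best position: fly away from the user while the link is clear, and follow a contour of the unobstructed cost while it is blocked. Our aim is to explain this with a proof about as short as the algorithm.

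### A. Related Works

The search was proposed in [2] for two propagation segments, line-of-sight (LOS) and non-line-of-sight (NLOS). Its optimality for $K$ segments is Theorem 1 of [1], and we know of no other proof of that theorem. The argument in [1] confines the optimum to a disc and proves that each ray has a unique local minimizer. It then shows, by several contradictions, that the trajectory passes through the optimum when $K=2$, and extends this to general $K$. It uses two propositions and eight lemmas, with a ninth for the trajectory length.

Later work treats 3D placement [3], two shadowed terminals [4], and unknown user locations [5]. The closest argument is that of [4, Theorem 1], which concerns a different search whose cost depends on a single distance.

### B. Challenges and Our Contributions

An optimality proof has to settle two questions.

- **Why does the UAV not fly past a better position?** The line segment from the user to that position acts as a barrier. A UAV that meets it flies along it.
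- **Why does the UAV not stop too early?** At a stop, nothing farther out on the current ray is better, and rotating away from the BS does not help.

Our contributions are the following.

- We combine these answers into one chain of inequalities, (7) below. There is no need to localize the optimum, to prove uniqueness or strict convexity, to show that the UAV reaches the optimal angle, or to treat $K=2$ first. The entire proof is in Appendices A and B.
- As supplements, which that proof does not use, we derive the length bound of [1] and an error bound for a positive step size.

The model and algorithm are from [1], and so are several ingredients, all proved again here. Inequality (5) is a weak form of [1, Lemma 4], and convexity under Condition 1 is in [1, Lemma 1]. The idea that a trajectory meeting the line through the optimum must follow it appears in both [1] and [4]. The reasoning also resembles the classical saddleback search of a sorted matrix [6].

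Sections II and III recall the model and the algorithm, Section IV states the results, and Section V concludes.

## II. System Model

### A. Nested Segmented Channel Model

The UAV flies at a fixed height, $h_{\rm u}>0$ above the user and $h_{\rm b}>0$ above the BS. We write its horizontal position as $(\rho,\theta)$, $|\theta|\le\pi$, in polar coordinates centered at the user, with the BS at $(L,0)$. Its distances to the user and the BS satisfy

$$
d_{\rm u}^2=\rho^2+h_{\rm u}^2,\qquad d_{\rm b}^2=\rho^2-2\rho L\cos\theta+L^2+h_{\rm b}^2. \tag{1}
$$

The BS–UAV gain is $g_{\rm b}=\beta_0d_{\rm b}^{-\alpha_0}$. The plane is partitioned into propagation segments $\mathcal D_1,\dots,\mathcal D_K$, with the origin in $\mathcal D_1$. On $\mathcal D_k$, the UAV–user gain is $g_{\rm u}^{(k)}=\beta_kd_{\rm u}^{-\alpha_k}$. All $\beta_k$ are positive and, as in [1, Lemma 1], all $\alpha_k>1$.

The model assumes that $g_{\rm u}^{(1)}>\dots>g_{\rm u}^{(K)}$ everywhere. It also assumes that the segments are *nested*: each *virtual LOS region*

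$$
\mathcal S_k=\mathcal D_1\cup\dots\cup\mathcal D_k
$$

contains the line segment from the origin to each of its points.

### B. Problem Formulation

Let $f(x,y)$ be continuous and nonincreasing in each argument. The *fictitious costs* $F_k=f(g_{\rm u}^{(k)},g_{\rm b})$ are continuous functions on the whole plane. The true cost $F$ equals $F_k$ on $\mathcal D_k$, and the placement problem is

$$
\mathscr P:\qquad \underset{\rho\ge0,\ |\theta|\le\pi}{\text{minimize}}\quad F(\rho,\theta).
$$

The ordering of the gains and (1) give, respectively,

$$
F\le F_k\ \text{ on }\mathcal S_k, \tag{2}
$$

$$
F_k(\rho,\theta)\ \text{ is nondecreasing in }|\theta|. \tag{3}
$$

## III. Algorithm Design

The theorem of [1] concerns the following continuous-time search. The UAV flies at constant speed and keeps a record of the least true cost $F_{\min}(t)$ met so far, together with a position $\hat{\mathbf x}(t)$ that has this cost.

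**Algorithm 1 (Shaded-Contour-Exploration [1]).**

1. **Axis.** For each $k<K$, find $\rho_k^0\in[0,L]$ minimizing $F_k(\rho,0)$ subject to $(\rho,0)\in\mathcal S_k$. Define $\rho_K^0$ in the same way with the constraint $(\rho,0)\in\mathcal D_K$, if a minimizer exists.

2. **Right branches.** For each $k<K$, start at $(\rho_k^0,0)$ and move as follows.

   a) In $\mathcal S_k$, fly radially outward for as long as the ray remains in $\mathcal S_k$.

   b) Outside $\mathcal S_k$, follow the contour of $F_k$, in the direction $(\dot\rho,\dot\theta)\propto(\partial_\theta F_k,\,-\partial_\rho F_k)$.

   Stop as soon as
   $$
   \text{(i) }\ \rho\ge L\cos\theta\qquad\text{or}\qquad\text{(ii) }\ \partial_\rho F_k(\rho,\theta)\ge0. \tag{4}
   $$

3. **Left branches.** Apply the mirror image of Step 2 on the side $\theta\le0$.

4. **Last segment.** Update the record with $(\rho_K^0,0)$, if it exists.

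We also allow the two modes to blend along the boundary of $\mathcal S_k$, the velocity then being a nonnegative combination of the two directions.

As in [1], the minima in $\mathscr P$, in Step 1 for $k<K$, and in the record are taken to be attained. This is automatic when the sets $\mathcal S_k$ are closed, since $F$ is then lower semicontinuous and no point $(\rho,\theta)$ with $\rho>L$ is better than $(L,\theta)$.

## IV. Global Optimality and Linear Search Length

Two classes of costs are considered in [1].

**Condition 1.** For all $x,y>0$,
$$
f_{xy}=0,\qquad xf_{xx}+2f_x\ge0,\qquad yf_{yy}+2f_y\ge0.
$$

**Condition 2.** $f(x,y)=\max\{f_1(x),f_2(y)\}$, with $f_1$ and $f_2$ decreasing.

Since the algorithm differentiates the cost, monotonicity is read as in the proofs of [1]: the derivatives $f_x,f_y$, or $f_1',f_2'$, are negative. Under Condition 2, a point where the two terms are equal counts as satisfying (ii), because that test holds immediately beyond it.

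### A. Global Optimality

**Theorem 1 (Global Optimality [1]).** *Let $K$ be arbitrary, and let $f$ satisfy Condition 1 or Condition 2. Then Algorithm 1 ends at a finite time $T$, the position $\hat{\mathbf x}(T)$ is a global minimizer of $\mathscr P$, and $F_{\min}(T)$ is the minimum cost.*

The two conditions serve only to justify the stopping test.

**Proposition 1 (Safe Stopping).** *Under either condition, if $(\rho,\theta)$ satisfies (4), then $F_k(\rho,\theta)\le F_k(r,\theta)$ for all $r\ge\rho$.*

Proposition 1 is proved in Appendix A, and Theorem 1 in Appendix B.

### B. Maximum Length of the Trajectory

As in [1], the search length counts the flight along the axis and the branches, but not the transfers between them.

**Theorem 2 (Maximum Trajectory Length).** *Each branch has length at most $19L/16$. Hence the search length is at most $L+\frac{19}{8}(K-1)L\le(2.4K-1.4)L$.*

The last bound is [1, Theorem 2]. The proof is in Appendix C.

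### C. Positive Step Size

Let $\delta>0$ and $\rho_k^0>0$, and put $\eta=\delta/\rho_k^0$. In the discrete search of [1], a right branch first moves from $(\rho_k^0,0)$ to $(\rho_k^0,\eta)$. Until an iterate satisfies (4), it then takes straight steps of length $\delta$, radial from points of $\mathcal S_k$ and tangent to the contour from other points. We let the record include every visited point. Let $\omega(\delta)$ be the modulus of continuity of $F_k$ on the disc $\rho\le L+\delta$.

**Proposition 2 (Finite Steps).** *Assume either condition. Let $k<K$ and $\eta\le\phi\le\pi$, and suppose that $(r,\theta)\in\mathcal S_k$ for all $\theta\in[\phi-\eta,\phi]$. Then the $k$th right branch ends after finitely many steps, with $F_{\min}\le F_k(r,\phi)+2\omega(\delta)$.*

The proof is in Appendix D. Up to reflection, every off-axis interior point of $\mathcal S_k$ satisfies the hypothesis once $\delta$ is small.

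## V. Conclusion

The global optimality of shaded-contour exploration follows from three comparisons. The record is no worse than the fictitious cost at any point of a branch. One such point is no worse than the point of its own ray at the optimal radius. Rotating that point to the optimal angle cannot lower its fictitious cost. The same comparisons apply to a positive step size, with an explicit error.

## Appendix A: Proof of Proposition 1

If $\rho\ge L\cos\theta$, both distances in (1) increase along the ray beyond $\rho$, and the claim follows. Suppose therefore that $\rho<L\cos\theta$ and that (ii) holds.

*Condition 1.* The function $h(u,v)=f(1/u,1/v)$ is nondecreasing in each argument. With $x=1/u$ and $y=1/v$, its Hessian is

$$
\operatorname{diag}\big(x^3(xf_{xx}+2f_x),\ y^3(yf_{yy}+2f_y)\big)\succeq0,
$$

so $h$ is convex. The distances are convex functions of the Cartesian position, and the exponents exceed $1$. Hence $F_k=h(d_{\rm u}^{\alpha_k}/\beta_k,\ d_{\rm b}^{\alpha_0}/\beta_0)$ is convex. Its radial derivative is nonnegative at $\rho$, and thus remains so beyond $\rho$.

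*Condition 2.* Write $F_k=\max\{A,B\}$, where $A=f_1(g_{\rm u}^{(k)})$ and $B=f_2(g_{\rm b})$. By (1), $A$ increases with the radius, and $\partial_\rho B<0$ at $(\rho,\theta)$. So (ii) says exactly that $A\ge B$ there, and

$$
F_k(\rho,\theta)=A(\rho)\le A(r)\le F_k(r,\theta).\qquad\blacksquare
$$

## Appendix B: Proof of Theorem 1

### A. Termination

Consider a right branch; the left branches are symmetric. Until it stops, $\rho<L\cos\theta$ and $\partial_\rho F_k<0$. Thus $\theta$ is nondecreasing in both modes and stays in $[0,\pi/2)$. There $\partial_\theta F_k\ge0$ by (3), so $\rho$ is nondecreasing too. The length of the branch is therefore at most $\int(d\rho+\rho\,d\theta)\le(1+\pi/2)L$. Hence the algorithm ends at a finite time $T$.

### B. Optimality

Every point $\mathbf p$ of the $k$th right branch satisfies

$$
F_{\min}(T)\le F_k(\mathbf p). \tag{5}
$$

Indeed, (2) gives this at the visited points of $\mathcal S_k$, and continuity gives it at their limits. It extends to the other points because the branch starts in $\mathcal S_k$ and keeps $F_k$ constant while outside it.

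Let $\mathbf z=(r,\phi)\in\mathcal D_k$ be a global minimizer. By symmetry, take $0\le\phi\le\pi$.

Suppose first that $k<K$. We choose a point $\mathbf p=(\rho,\theta)$ of the $k$th right branch such that

$$
0\le\theta\le\phi\qquad\text{and}\qquad F_k(\rho,\theta)\le F_k(r,\theta). \tag{6}
$$

- If $r\le\rho_k^0$, take the starting point $(\rho_k^0,0)$. Nesting gives $(r,0)\in\mathcal S_k$, so (6) holds by the definition of $\rho_k^0$.
- If $r>\rho_k^0$, take the first point at which the branch either reaches radius $r$ or stops. The cost inequality is trivial in the former case and is Proposition 1 in the latter. If the branch reaches angle $\phi$ before $\mathbf p$, it is then on the line segment from the origin to $\mathbf z$. This segment lies in $\mathcal S_k$, so Step 2a keeps the branch on it up to $\mathbf p$. Hence $\theta\le\phi$.

Now (5), (6) and (3) give

$$
\boxed{F_{\min}(T)\le F_k(\rho,\theta)\le F_k(r,\theta)\le F_k(r,\phi)=F(\mathbf z).} \tag{7}
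$$

Suppose instead that $k=K$. The point $\mathbf z'=(\min\{r,L\},0)$ is no farther than $\mathbf z$ from either terminal. Thus $F(\mathbf z')\le F_K(\mathbf z')\le F_K(\mathbf z)=F(\mathbf z)$, and $\mathbf z'$ is also a global minimizer. If $\mathbf z'\notin\mathcal D_K$, the previous case applies to it. Otherwise it solves the problem defining $\rho_K^0$, and Step 4 records the optimal cost.

In all cases $F(\hat{\mathbf x}(T))=F_{\min}(T)\le F(\mathbf z)$, so $\hat{\mathbf x}(T)$ is globally optimal. $\blacksquare$

## Appendix C: Proof of Theorem 2

Measure lengths in units of $L$, and let $(X,Y)=(\rho\cos\theta,\rho\sin\theta)$ along a right branch. By test (i), the branch stays in the disc with center $(\frac12,0)$ and radius $\frac12$. Since $\rho$ and $\theta\in[0,\pi/2]$ are nondecreasing, $Y\ge0$ and $\dot Y\ge0$.

Neither mode increases $d_{\rm b}$. For radial motion, this is because $\rho<\cos\theta$. Contour motion keeps $F_k$ fixed without decreasing $d_{\rm u}$, and before the stop $F_k$ has a positive derivative in $d_{\rm b}$. (Under Condition 2, $F_k=B$ there, by Appendix A.)

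It follows that $(1-X)\dot X\ge Y\dot Y$, and so $\dot X\ge Y\dot Y\ge0$. Therefore

$$
\Big(\dot X+\big(1-\tfrac Y2\big)\dot Y\Big)^2\ \ge\ \dot X^2+\big(1+Y-\tfrac34Y^2\big)\dot Y^2\ \ge\ \dot X^2+\dot Y^2 .
$$

Take square roots and integrate. If $(X,Y)$ now denotes the end point, the length is at most

$$
X+Y-\tfrac14Y^2\ \le\ X+\tfrac34Y+\tfrac1{16}\ \le\ \tfrac12+\tfrac12\cdot\tfrac54+\tfrac1{16}=\tfrac{19}{16}.
$$

The first inequality is $(Y-\frac12)^2\ge0$, and the second is the Cauchy–Schwarz inequality on the disc. Adding the axis and the $2(K-1)$ branches gives the total. $\blacksquare$

## Appendix D: Proof of Proposition 2

As in Appendix B, every step has nonnegative radial and angular components. It thus increases $\rho^2$ by at least $\delta^2$, and increases $\theta$ by at most $\arctan(\delta/\rho)\le\eta$. So the branch ends after finitely many steps and stays in the disc $\rho\le L+\delta$.

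A tangent step cannot lower $F_k$. Under Condition 1, this follows from convexity. Under Condition 2, the step starts where $F_k=B$ and is tangent to a circle about the BS, so it increases $d_{\rm b}$. Every iterate is reached, by zero or more tangent steps, from a point within $\delta$ of a visited point of $\mathcal S_k$. Hence (5) holds with $\omega(\delta)$ added on the right.

Choose $\mathbf p$ as in Appendix B, where reaching radius $r$ now means $\rho\ge r$. The case $r\le\rho_k^0$ is unchanged. Otherwise, the angle starts at $\eta\le\phi$ and cannot jump over $[\phi-\eta,\phi]$. Within that interval, the steps are radial as long as $\rho<r$, so $\theta\le\phi$ at $\mathbf p$. The radius overshoots $r$ by at most $\delta$, so the cost inequality in (6) holds with $\omega(\delta)$ added on the right. The chain (7) gives the claim. $\blacksquare$
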